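# Tyler's estimator at every sample size: sharp error bounds and Tracy–Widom fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n>p$ and every shape matrix $\Sigma$, we prove that the inverse of Tyler's estimator has Frobenius error $O(\operatorname{tr}\Sigma^{-1}/\sqrt{n-p})$, with sub-Gaussian tails and, in high dimension, asymptotic constant $1$. We show that the estimator matches a Gaussian sample covariance matrix up to a relative error $O(\sqrt{\log p/(n-p)})$. This gives spectral bounds as soon as $n\ge p+C\log p$, and the order $\log p$ is optimal. We also prove that both extreme eigenvalues obey the Tracy–Widom law, and we disprove a conjecture of Zhang, Cheng and Singer.

## 1. Results

### Setting

Let $n>p\ge2$, $k=n-p$, $\Sigma\succ0$ and $\Omega=\Sigma^{-1}$. The observations are $x_i=r_i\Sigma^{1/2}g_i$, where the $g_i\sim N(0,I_p)$ are independent and the $r_i$ are arbitrary nonzero random scalars. On an enlarged probability space, this covers all centred elliptical samples without an atom at $0$, including angular central Gaussian samples. Tyler's equation

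$$T=\frac pn\sum_{i=1}^n\frac{x_ix_i^\top}{x_i^\top T^{-1}x_i}\tag{1}$$

almost surely has a positive definite solution, unique up to scale [T, KT]. It does not involve the $r_i$, so we set $r_i=1$.

Let $G$ have rows $g_i^\top$, and let $S=\Sigma^{1/2}G^\top G\Sigma^{1/2}/n$ be the Gaussian sample covariance matrix. We use three normalizations:

- $T$ is the solution with $\operatorname{tr}(S^{-1}T)=p$.
- $\hat\Sigma$ is the multiple of $T$ with trace $\operatorname{tr}\Sigma$.
- $\hat\Omega$ is the multiple of $T^{-1}$ with trace $\operatorname{tr}\Omega$, as in [SW].

Throughout, $\|\cdot\|$ is the operator norm. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line.

### Previous results

**Soloveychik and Wiesel** [SW] state, for $n>p$, the bound

$$\|\hat\Omega-\Omega\|_F\le \frac{10\,\theta\,(p+2)\|\Omega\|}{\sqrt n\,\cos^2\phi_0},\qquad \cos\phi_0=\frac{\operatorname{tr}\Omega}{\sqrt p\,\|\Omega\|_F}.\tag{2}$$

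The failure probability is $2\exp(-\theta^2/(2+3.4\theta/\sqrt n))$, plus a term which for $\Sigma=I$ vanishes as $p\to\infty$.

**Franks and Moitra** [FM] proved $\|\Sigma^{1/2}\hat\Sigma^{-1}\Sigma^{1/2}-I\|\le\varepsilon$ with high probability, for small $\varepsilon$ and $n\ge Cp\log^2p/\varepsilon^2$. **Lau and Ramachandran** [LR] improved this to $n\ge Cp/\varepsilon^2$, with failure probability $e^{-cn\varepsilon^2}$. This is the best finite-sample error bound I know of. It requires $n$ to be a large multiple of $p$.

For $p/n\to0$, **Dümbgen** [D] found the leading constant of the spectral error. For fixed $p/n\in(0,1)$ and $\Sigma=I$, **Zhang, Cheng and Singer** [ZCS] obtained $\|\hat\Sigma-S\|=O_P(\sqrt{\log n/n})$. **Romanov, Kur and Nadler** [RKN] repaired a gap in that proof and also treated non-elliptical models, which are not considered here. The constants in both papers depend on $p/n$ in an unspecified way. The authors of [ZCS] conjectured that the logarithm can be removed, and they asked for the distribution of the top eigenvalue.

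### New results

**Theorem 1 (Frobenius error).** For all $n>p\ge2$, all $\Sigma\succ0$ and all $\theta>0$,

$$\mathbb P\Big(\|\hat\Omega-\Omega\|_F>\theta\,\frac{\operatorname{tr}\Omega}{\sqrt{n-p}}\Big)\le Ce^{-c\theta^2}.$$

If $n-p\to\infty$ and $\operatorname{tr}\Omega/\|\Omega\|\to\infty$, then

$$\|\hat\Omega-\Omega\|_F=(1+o_P(1))\,\frac{\operatorname{tr}\Omega}{\sqrt{n-p}}.$$

For $n\ge2p$ and up to absolute constants, this removes $\cos^{-2}\phi_0$ from (2) and replaces $p\|\Omega\|$ by $\operatorname{tr}\Omega$. It improves the bound $C\|\Omega\|_F\sqrt{p/n}$ that follows from [LR] by the factor $\cos\phi_0$, which can be of order $p^{-1/2}$.

The denominator must be $\sqrt{n-p}$. Taking $\Sigma=I$, $\theta=2$ and $1\ll k\ll p$ shows that (2) cannot hold in its whole stated range. The proof of (2) applies a local Hessian estimate on a ball of radius about $\theta p/\sqrt n$, and needs this radius to be small.

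**Theorem 2 (comparison with the Gaussian case).** Let $M=S^{-1/2}TS^{-1/2}$.

(a) $M$ is independent of $S$. Its law is invariant under orthogonal conjugation and does not depend on $\Sigma$.

(b) For all $n>p\ge2$ and $0<\varepsilon\le1$,

$$\mathbb P\big(\lambda_{\max}(M)/\lambda_{\min}(M)>e^\varepsilon\big)\le Cp\,e^{-c(n-p)\varepsilon^2}.$$

(c) With probability at least $1-Cpe^{-c(n-p)\varepsilon^2}$, we have $e^{-\varepsilon}S\preceq\hat\Sigma\preceq e^\varepsilon S$. Hence, for $s>0$, with additional failure probability $2e^{-ns^2/2}$,

$$e^{-\varepsilon}\big(1-\sqrt{p/n}-s\big)_+^2\,\Sigma\preceq\hat\Sigma\preceq e^{\varepsilon}\big(1+\sqrt{p/n}+s\big)^2\,\Sigma.$$

Part (c) contains the error bound of [LR] and has the Gaussian leading constants. It lowers the sample requirement from $Cp$ to $p+C\log p$.

**Theorem 3 (extreme eigenvalues).** Fix $\eta>0$ and let $p\to\infty$ with $n\ge(1+\eta)p$. For every sequence of shape matrices,

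$$\frac{\lambda_{\max}(T)}{\lambda_{\max}(S)}=1+O_P\Big(\frac{\log^2p}{\sqrt{np}}\Big),\qquad \frac{\lambda_{\min}(T)}{\lambda_{\min}(S)}=1+O_P\Big(\frac{\log^2p}{\sqrt{np}}\Big).$$

The same holds for $\hat\Sigma$ if $\operatorname{tr}\Sigma\ge\eta p\|\Sigma\|$. In particular, let $\Sigma=I$ and put

$$\mu_\pm=(\sqrt n\pm\sqrt p)^2,\qquad \sigma_\pm=(\sqrt n\pm\sqrt p)(p^{-1/2}\pm n^{-1/2})^{1/3}.$$

Then each of

$$\frac{n\lambda_{\max}(\hat\Sigma)-\mu_+}{\sigma_+},\qquad\frac{\mu_--n\lambda_{\min}(\hat\Sigma)}{\sigma_-}\tag{3}$$

converges in distribution to the Tracy–Widom law $TW_1$.

For $n\asymp p$ these fluctuations have size $n^{-2/3}$, below the resolution of the earlier comparisons.

**Theorem 4 (the logarithm in Theorem 2 is necessary).** Let $\Sigma=I$ and $p\to\infty$.

(a) If $p/n\to\gamma\in(0,1)$, then $\inf_{t>0}\|tT-S\|\ge c_\gamma\sqrt{\log n/n}$ with probability tending to $1$. Thus the conjecture of [ZCS] is false.

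(b) If $n-p=o(\log p)$, then $\|\hat\Sigma\|\to\infty$ in probability, although $\|S\|\le4+o_P(1)$.

**Origin of the ideas.** Linearizing the equation for Tyler's weights in $\ell_\infty$ comes from [ZCS, RKN]. The condition on half-size subsets in Lemma 5 is related to the pseudorandomness condition of [LR]. We combine these with two classical facts: Gale–Naimark duality, and the independence of the polar factors of a Gaussian matrix.

## 2. Preliminaries

We use the following standard results.

- **(F1)** For $|s|\le m/4$, $\log\mathbb Ee^{s(\chi_m^2/m-1)}\le2s^2/m$. The upper tail of $\chi^2_m/m$ at $s>1$, and its lower tail at $s<1$, are at most $(se^{1-s})^{m/2}$.
- **(F2)** With probability at least $1-2e^{-t^2/2}$, all singular values of $G$ lie within $\sqrt p+t$ of $\sqrt n$ [V1, Cor. 5.35].
- **(F3)** Let $Y$ have $n\ge d$ independent rows, uniform on $\sqrt d\,\mathbb S^{d-1}$. For $\varepsilon\le1$, $\|Y^\top Y/n-I\|\le C(\sqrt{d/n}+\varepsilon)$ with probability at least $1-2e^{-cn\varepsilon^2}$ [V1, Thm. 5.39].
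- **(F4)** Over a class of sets of VC dimension $v$, empirical frequencies are uniformly within $C\sqrt{v/n}+t$ of their means, with probability at least $1-e^{-2nt^2}$ ([V2, §8.3] and McDiarmid's inequality).
- **(F5)** An $L$-Lipschitz function on $\mathbb S^{d-1}$ deviates from its mean by more than $t$ with probability at most $2e^{-cdt^2/L^2}$ [V2, §5.1].
- **(F6)** For independent symmetric $p\times p$ matrices $X_i$ and $s>0$, $\mathbb P(\lambda_{\max}(\sum X_i)\ge t)\le e^{-st}\operatorname{tr}\exp(\sum\log\mathbb Ee^{sX_i})$ [Tr, Thm. 3.6].
- **(F7)** For a square standard Gaussian matrix $\Gamma$ and a symmetric $R$, $\mathbb E\|R\Gamma R\|\le C\|R\|\|R\|_F$ (Chevet's inequality, [V2, §8.7]).
- **(F8)** An $r\times r$ principal submatrix of $(G^\top G)^{-1}$ is the inverse of a standard Wishart matrix with $k+r$ degrees of freedom [M, §3.2].
- **(F9)** For $\Sigma=I$, under the assumptions of Theorem 3, the limits (3) hold with $S$ in place of $\hat\Sigma$ (see [FS], which includes the earlier results of Johnstone, Soshnikov and Péché).

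**Proof of Theorem 2(a).** Put $X=G\Sigma^{1/2}$ and $V=X(X^\top X)^{-1/2}$. Left multiplication by an orthogonal matrix preserves the law of $X$ and the value of $S$. Hence $V$ is uniform on the Stiefel manifold and independent of $S$.

By equivariance of (1), $M$ is the trace-$p$ solution of (1) for the rows of $V$. Replacing $V$ by $VO$, with $O$ orthogonal, preserves its law and replaces $M$ by $O^\top MO$. ∎

**Weights and duality.** Let $E\subset\mathbb R^n$ have dimension $d$, let $w\in(0,\infty)^n$, and put $W=\operatorname{diag}(w)$. Say that $w$ *balances* $E$ if the orthogonal projection onto $W^{1/2}E$ has constant diagonal, necessarily $d/n$.

If $E$ is the range of an $n\times d$ matrix $A$ with rows $a_i^\top$, this diagonal is $w_ia_i^\top(A^\top WA)^{-1}a_i$. So if $w$ balances $E$, then $A^\top WA$ solves Tyler's equation for the $a_i$. In particular,

$$w\text{ balances }\operatorname{range}(G)\ \Longrightarrow\ M\propto V^\top WV.\tag{4}$$

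Since $(W^{1/2}E)^\perp=W^{-1/2}E^\perp$, we also have

$$w\text{ balances }E\iff 1/w\text{ balances }E^\perp.\tag{5}$$

Write $\operatorname{osc}u=\max_i u_i-\min_i u_i$. For positive definite $A,B$, let $\rho(A,B)$ be the logarithm of the condition number of $B^{-1/2}AB^{-1/2}$. This is a pseudometric that ignores scalar factors. For every full-rank $A$ of size $n\times d$, it satisfies $\rho(A^\top WA,A^\top A)\le\operatorname{osc}\log w$.

## 3. The weights

Call an orthogonal projection $P$ on $\mathbb R^n$ with positive diagonal *$b$-spread* if

$$\sum_{j\in J}P_{ij}^2\ge b^2P_{ii}\qquad\text{for all }i\text{ and all }J\text{ with }|J|\ge n/2.$$

**Lemma 5.** Suppose the projection $P$ onto $E$ is $b$-spread and $\tau:=\operatorname{osc}(\log P_{ii})\le b^3/4$. Then $E$ is balanced by $(e^{u_i})_i$ for some $u$ with $\operatorname{osc}u\le4\tau/b^2$.

*Proof.* Let $P(u)$ be the projection onto $\operatorname{diag}(e^{u_i/2})E$, and let $f_i(u)=\log P(u)_{ii}$. Both are unchanged when a constant is added to $u$. The derivative in a direction $v$, with $Z=\operatorname{diag}(v)$, is

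$$\dot P=\tfrac12(ZP+PZ)-PZP.$$

Thus $\dot f=(I-K(u))v$, where $K(u)_{ij}=P(u)_{ij}^2/P(u)_{ii}$ is a stochastic matrix. Also,

$$\dot Pe_i=\tfrac12v_iPe_i+\tfrac12(I-2P)ZPe_i.$$

The first term is parallel to $Pe_i$, and $I-2P$ is orthogonal. So the unit vector $\nu_i(u)=P(u)e_i/|P(u)e_i|$ satisfies $|\dot\nu_i|\le\|v\|_\infty/2$. Centring $u$ and integrating gives $|\nu_i(u)-\nu_i(0)|\le\operatorname{osc}(u)/4$.

Since $K(u)_{ij}=\nu_i(u)_j^2$, it follows that whenever $\operatorname{osc}u\le2b$,

$$\sum_{j\in J}K(u)_{ij}\ge b^2/4\qquad\text{for all }i\text{ and all }|J|\ge n/2.$$

Let $m$ be a median of the entries of $v$. At an index $i$ where $v$ is largest,

$$((I-K)v)_i=\sum_jK_{ij}(v_i-v_j)\ge\tfrac{b^2}4(\max v-m).$$

Similarly, where $v$ is smallest, the entry is at most $-\frac{b^2}4(m-\min v)$. Therefore

$$\operatorname{osc}\big((I-K(u))v\big)\ge\tfrac{b^2}4\operatorname{osc}v.$$

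Now work in $\mathbb R^n/\mathbb R\mathbf 1$ with the norm $\operatorname{osc}$, and solve

$$u'(t)=-(I-K(u(t)))^{-1}f(0),\qquad u(0)=0.$$

On $\{\operatorname{osc}u<2b\}$ the vector field is smooth and has norm at most $4\tau/b^2\le b$. So the solution exists on $[0,1]$, and $\operatorname{osc}u(1)\le4\tau/b^2$. Modulo constants, $f(u(t))=(1-t)f(0)$. Hence $f(u(1))$ is constant. ∎

**Proposition 6.** Let $1\le d\le n/2$, and let $A$ be an $n\times d$ standard Gaussian matrix with rows $a_i^\top$. For $0<\varepsilon\le1$, with probability at least $1-Cne^{-cn\varepsilon^2}$, the range of $A$ is balanced by weights

$$w_i=e^{u_i}\,d/|a_i|^2,\qquad\operatorname{osc}u\le\varepsilon.$$

The point is that the exponent contains $n$, however small $d$ is.

*Proof.* For $d=1$, take $u=0$. Otherwise, by adjusting constants, we may assume that $\varepsilon$ is small and $n\varepsilon^2\ge1$, and it suffices to obtain $\operatorname{osc}u\le C\varepsilon$. Let $c_0$ be a small absolute constant.

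*Case 1: $d\le c_0n$.* Let $Y$ have rows $y_i^\top$, where $y_i=\sqrt d\,a_i/|a_i|$. Put $B=Y^\top Y$ and $P=YB^{-1}Y^\top$. We check the hypotheses of Lemma 5 for $P$.

There is an absolute $c_1>0$ with $\mathbb P(|\langle y_1,z\rangle|\ge c_1)\ge0.9$ for every unit vector $z$. Complements of slabs have VC dimension $O(d)$. By (F3) and (F4), with probability at least $1-Ce^{-cn}$, we have $B\preceq2nI$, and every unit $z$ satisfies $|\langle y_j,z\rangle|\ge c_1$ for at least $3n/4$ indices $j$.

On this event, every vector $Yz$ has at least a fraction $c_1^2/8$ of its squared norm on each set of at least $n/2$ coordinates. Applying this to $Pe_i$, whose squared norm is $P_{ii}$, gives

$$\mathbb P\big(P\text{ is }(c_1/\sqrt8)\text{-spread}\big)\ge1-Ce^{-cn}.\tag{6}$$

It remains to show $\operatorname{osc}\log P_{ii}\le C\varepsilon$. If $\varepsilon\ge\sqrt{d/n}$, this follows from (F3) and $|y_i|^2=d$.

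Suppose $\varepsilon<\sqrt{d/n}$. Put $B_i=B-y_iy_i^\top$ and $q_i=y_i^\top B_i^{-1}y_i$, so that $P_{ii}=q_i/(1+q_i)$. On the event in (F3), every $i$ satisfies

$$\|nB_i^{-1}-I\|\le C\sqrt{d/n}\le\tfrac12.$$

Condition on a $B_i$ satisfying this inequality. As a function of $y_i/\sqrt d\in\mathbb S^{d-1}$, the variable $q_i$ has mean $\operatorname{tr}B_i^{-1}$ and Lipschitz constant at most $2d\|B_i^{-1}-I/n\|\le C(d/n)^{3/2}$. By (F5),

$$|q_i-\operatorname{tr}B_i^{-1}|\le\varepsilon d/n$$

except with probability $2e^{-cn\varepsilon^2}$.

The Sherman–Morrison formula gives $0\le\operatorname{tr}B_i^{-1}-\operatorname{tr}B^{-1}\le Cd/n^2$, and $\operatorname{tr}B^{-1}\ge d/(2n)$. A union bound now yields $\operatorname{osc}\log P_{ii}\le\operatorname{osc}\log q_i\le C\varepsilon$. Lemma 5, applied to the range of $Y$, finishes this case.

*Case 2: $c_0n<d\le n/2$.* Let $P$ be the projection onto the range of $A$. Each $P_{ii}$ has the law of $\chi^2_d/(\chi^2_d+\chi^2_{n-d})$, with independent summands. By (F1), with the required probability, all the numbers $nP_{ii}/d$ and $|a_i|^2/d$ lie in $[e^{-\varepsilon},e^\varepsilon]$.

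Given $P_{ii}$, the vector $(P_{ij})_{j\ne i}$ is uniform on a sphere of squared radius $P_{ii}(1-P_{ii})$. On the preceding event this is at least $P_{ii}/4$. With probability at least $1-Ce^{-cn}$, a standard Gaussian vector in $\mathbb R^{n-1}$ has squared norm at most $2n$ and at least $3n/4$ entries of modulus at least $0.1$.

Hence $P$ is $c$-spread, with additional failure probability $Cne^{-cn}$. Apply Lemma 5 and absorb the factors $d/|a_i|^2$ into $u$. ∎

Now suppose $p>n/2$. The space $\operatorname{range}(G)^\perp$ is uniformly distributed and has dimension $k<n/2$. We may realize it as the range of an $n\times k$ standard Gaussian matrix. Then (4), (5) and Proposition 6 give the following.

**Corollary 7.** If $p>n/2$, there are i.i.d. variables $\xi_i\sim\chi_k^2/k$ such that, for $0<\varepsilon\le1$, with probability at least $1-Cne^{-cn\varepsilon^2}$,

$$M\propto V^\top\operatorname{diag}(e^{u_i}\xi_i)V\qquad\text{for some }u\text{ with }\operatorname{osc}u\le\varepsilon.$$

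## 4. Proof of Theorem 2(b) and (c)

For (b), we may take $\Sigma=I$. It suffices to prove $\mathbb P(\rho(T,S)>C\varepsilon)\le Cpe^{-ck\varepsilon^2}$ for small $\varepsilon$ with $k\varepsilon^2\ge1$.

If $p>n/2$, this follows from Corollary 7, since (F1) gives $\max_i|\log\xi_i|\le\varepsilon$ except with probability $2ne^{-ck\varepsilon^2}$.

Now let $p\le n/2$, so that $k\asymp n$. Let $Y$ have rows $y_i^\top$, where $y_i=\sqrt p\,g_i/|g_i|$, and put $S_Y=Y^\top Y/n$. Proposition 6 gives

$$\mathbb P(\rho(T,S_Y)>\varepsilon)\le Cne^{-cn\varepsilon^2}.\tag{7}$$

**Step 1: comparing $S_Y$ with $S$.** Put $z_i=(Y^\top Y)^{-1/2}y_i$, so that $\sum z_iz_i^\top=I$. Then

$$S_Y^{-1/2}SS_Y^{-1/2}-I=\sum_iX_i,\qquad X_i=(|g_i|^2/p-1)z_iz_i^\top.$$

Proposition 6 with $\varepsilon=1$ shows that $\max|z_i|^2\le3p/n$, except with probability $Ce^{-cn}$. Condition on such a $Y$. The norms $|g_i|$ are independent of $Y$, so (F1) gives

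$$\log\mathbb Ee^{sX_i}\preceq(6s^2/n)\,z_iz_i^\top\qquad(|s|\le n/12).$$

Applying (F6) to $\pm X_i$ with $s=n\varepsilon/12$, we get $\|\sum X_i\|\le\varepsilon$ except with probability $2pe^{-n\varepsilon^2/24}$. On this event $\rho(S,S_Y)\le C\varepsilon$.

**Step 2: replacing the prefactor $n$ in (7) by $p$.** If $n\varepsilon^2\ge C_1\log n$ with $C_1$ large, the exponential absorbs the prefactor. If $n\le p^8$, use $\min(1,x)\le x^{1/8}$. So we may assume that $n$ is large and

$$p<n^{1/8},\qquad1\le n\varepsilon^2\le C_1\log n.$$

By (F3), $\|S_Y-I\|\le C\sqrt p\,\varepsilon$ except with probability $2e^{-cn\varepsilon^2}$. Together with (6) and Lemma 5, this gives $\rho(T,I)\le C\sqrt p\,\varepsilon$.

Rescale $T$ to $T_1$ so that $T_1^{-1}=I+Z$ with $\operatorname{tr}Z=0$. Then $\|Z\|\le C\sqrt p\,\varepsilon$, and (1) reads

$$T_1=\frac1n\sum_i\frac{y_iy_i^\top}{1+y_i^\top Zy_i/p}=S_Y-\Phi(Z)+O(\|Z\|^2),$$

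where the remainder is measured in operator norm and

$$\Phi(Z)=\frac1{np}\sum_i(y_i^\top Zy_i)\,y_iy_i^\top.$$

The operator $\mathbb E\Phi$ acts on traceless symmetric matrices as multiplication by $2/(p+2)$. Moreover, $\Phi$ is an average of $n$ independent operators of Hilbert–Schmidt norm $p$. By Chebyshev's inequality, $\|\Phi-\mathbb E\Phi\|_{HS}\le1/p$ except with probability

$$p^4/n\le n^{-1/2}\le e^{-n\varepsilon^2/(2C_1)}.$$

On these events $\|\Phi(Z)\|\le(2\|Z\|+\|Z\|_F)/p\le C\varepsilon$, and $\|Z\|^2\le Cp\varepsilon^2\le C\varepsilon$. Thus $\rho(T,S_Y)\le C\varepsilon$. This proves (b).

For (c), note that $\operatorname{tr}M=p$, so (b) gives $e^{-\varepsilon/3}S\preceq T\preceq e^{\varepsilon/3}S$ with the stated probability. The ratio $\operatorname{tr}S/\operatorname{tr}\Sigma$ is a convex combination of $\chi^2_n/n$ variables. By Jensen's inequality and (F1), it lies in $[e^{-\varepsilon/3},e^{\varepsilon/3}]$ except with probability $2e^{-cn\varepsilon^2}$. This proves the first claim, and (F2) gives the second. ∎

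## 5. A comparison lemma

Let $H=(\Gamma+\Gamma^\top)/\sqrt2$, where $\Gamma$ is a $p\times p$ standard Gaussian matrix. Call a random symmetric matrix *invariant* if orthogonal conjugation preserves its law.

**Lemma 8.** Let $D$ be invariant, with $\operatorname{tr}D=0$ and $\|D\|\le L$ almost surely. For every convex $F\ge0$,

$$\mathbb EF(D)\le\mathbb EF(CLH/\sqrt p).$$

*Proof.* Let $\mu$ be the decreasing vector of eigenvalues of $H$, and let $m=\mathbb E\mu$. Then $m_l=-m_{p+1-l}$.

For $j\le p/2$, let $K$ be the upper right $j\times(p-j)$ block of $H$, with singular vectors $(u_l,v_l)$. Apply Ky Fan's maximum principle to the orthonormal vectors $(u_l,v_l)/\sqrt2$. The diagonal blocks of $H$ are centred and independent of $K$, so

$$\sum_{l\le j}m_l\ge\mathbb E\|K\|_*\ge\sum_{l=0}^{j-1}\mathbb E\chi_{p-j-l}\ge cj\sqrt p.$$

Here the nuclear norm $\|K\|_*$ was bounded below by the trace of the triangular Gram–Schmidt factor of $K$. By symmetry, $\sum_{l\le j}m_l\ge c\sqrt p\min(j,p-j)$ for all $j$.

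The decreasing eigenvalue vector $\lambda$ of $D$ has total sum zero and partial sums at most $L\min(j,p-j)$. So $\lambda$ is majorized by $tm$, where $t=L/(c\sqrt p)$. It is therefore a convex combination of permutations of $tm$.

With $O$ Haar orthogonal, the function $\varphi(x)=\mathbb EF(O\operatorname{diag}(x)O^\top)$ is convex and permutation invariant. Hence $\varphi(\lambda)\le\varphi(tm)\le\mathbb E\varphi(t\mu)=\mathbb EF(tH)$. Take the expectation over $\lambda$. ∎

We apply this lemma to

$$D=M-I,\qquad N=\frac{pM^{-1}}{\operatorname{tr}M^{-1}}-I.$$

Both are traceless, invariant and independent of $S$, and both have norm at most $e^{\rho(T,S)}-1$. These properties persist if we replace either matrix by $0$ when its norm exceeds a given level.

## 6. Proof of Theorem 1

By rotation and scaling, assume $\Omega=\operatorname{diag}(\omega_i)$ with $\sum\omega_i=1$. Then $\|\hat\Omega-\Omega\|_F\le2$ always. After adjusting constants, it therefore suffices to prove

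$$\mathbb P\big(\|\hat\Omega-\Omega\|_F>C\theta/\sqrt k\big)\le Ce^{-c\theta^2}$$

for $k\ge k_0$ and $2\le\theta^2\le k/8$, where $k_0$ is a large absolute constant.

Put $B=k(G^\top G)^{-1}$, and let $M$ and $N$ be the matrices associated with the sample $g_1,\dots,g_n$. By equivariance,

$$\hat\Omega\propto\Omega^{1/2}(I+Z)\Omega^{1/2},\qquad Z=B-I+B^{1/2}NB^{1/2}.$$

With $t=\sum\omega_iZ_{ii}$, this gives

$$\hat\Omega-\Omega=\frac{\Omega^{1/2}Z\Omega^{1/2}-t\Omega}{1+t}.\tag{8}$$

Put $f^2=\|\Omega^{1/2}Z\Omega^{1/2}\|_F^2=\sum_{i,j}\omega_i\omega_jZ_{ij}^2$. Treating $|t|\le\frac12$ and $|t|>\frac12$ separately, we obtain

$$\|\hat\Omega-\Omega\|_F\le4(f+|t|).\tag{9}$$

**Step 1: the norm of $N$.** Let $L=C_2(p^{1/4}+\theta)/\sqrt k$, with $C_2$ large. We claim that

$$\mathbb P(\|N\|>L)\le Ce^{-c\theta^2}.\tag{10}$$

Let $c_2$ be the constant in the exponent of Theorem 2(b). If $k\ge2c_2^{-1}\log p$, apply that theorem with $\varepsilon^2=(c_2^{-1}\log p+\theta^2)/k\le1$.

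Otherwise $k_0\le k<2c_2^{-1}\log p$, so $p$ is large and $p>n/2$. Use Corollary 7 with $\varepsilon=1$. By (F1), all the $\xi_i$ lie in $[n^{-1/10},n^{1/10}]$ except with probability $2n(en^{-1/10})^{k/2}\le2e^{-k}$. On these events $\|N\|\le en^{1/5}\le L$. This proves (10).

**Step 2: the entries of $Z$.** Write $\|\cdot\|_{L^q}$ for the moment norm, and let $2\le q\le k/8$. By (F8), $v^\top Bv\sim k/\chi^2_{k+1}$ for every unit vector $v$. The chi-square moments satisfy

$$\|\chi^2_{k+1}-k\|_{L^{2q}}\le C\sqrt{qk},\qquad\|1/\chi^2_{k+1}\|_{L^{2q}}\le C/k.$$

Cauchy–Schwarz and polarization therefore give

$$\|B_{ij}-\delta_{ij}\|_{L^q}\le C\sqrt{q/k}.\tag{11}$$

Let $N'=N\mathbf 1_{\{\|N\|\le L\}}$ and $b_i=B^{1/2}e_i$, so that $|b_i|^2=B_{ii}$. Given $B$, the variable $b_i^\top Hb_j$ is centred Gaussian with variance at most $2B_{ii}B_{jj}$. Lemma 8, the bound $\|N'\|\le L$ and (11) yield

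$$\|(B^{1/2}N'B^{1/2})_{ij}\|_{L^q}\le CL\min\big(1,\sqrt{q/p}\big).\tag{12}$$

**Step 3: the tail bound.** Take $q=\theta^2$. The right sides of (11) and (12) are then at most $C\theta/\sqrt k$. With $N'$ in place of $N$, Minkowski's inequality gives $\|f\|_{L^q}+\|t\|_{L^q}\le C\theta/\sqrt k$. Markov's inequality, (9) and (10) prove the tail bound.

**Step 4: the limit.** Now $k\to\infty$ and $\max\omega_i\to0$. In particular, $p\to\infty$ and $\|\Omega\|_F\to0$.

Take $\theta=\min(p^{1/4},\sqrt{k/8})$ in (10), so that $N=N'$ with probability tending to $1$. By (12) with $q=2$, the term containing $N$ changes $f$ by $O_P(p^{-1/4}k^{-1/2})$. Also $t=O_P(k^{-1/2})$. By (8), it remains to show that

$$Q:=k\sum_{i,j}\omega_i\omega_j(B_{ij}-\delta_{ij})^2\to1\quad\text{in probability}.$$

For distinct $i,j,l,m$, (F8) shows that the law of $\sqrt k(B_{ij},B_{lm})$ depends only on $k$. By the central limit theorem and the delta method, it tends to $N(0,I_2)$. By (11), its moments of order at most four converge as well.

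In the expansions of $\mathbb EQ$ and $\mathbb EQ^2$, the index tuples with a repetition have total weight $O(\max\omega_i)$, and their moments are bounded by (11). Hence $\mathbb EQ\to1$ and $\mathbb EQ^2\to1$. ∎

## 7. Proof of Theorem 3

We first show that the eigenvalues of $S$ cannot crowd at either edge, whatever $\Sigma$ is.

**Lemma 9.** Let $\alpha<\beta$ be the extreme eigenvalues of $\Psi=G^\top G$. Let $A$ be $S$ or $S^{-1}$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_p$. For each $1\le j<p$ there is a variable $\zeta_j\sim\chi_j^2$ such that

$$\frac{\lambda_1}{\lambda_{j+1}}-1\ge\frac\alpha\beta\cdot\frac{\zeta_j}{\beta-\alpha}.$$

*Proof.* After rotating and scaling, $A=\Theta^{1/2}Q\Theta^{1/2}$. Here $Q$ is $\Psi$ or $\Psi^{-1}$, and $\Theta$ is a deterministic diagonal matrix with decreasing entries and $\Theta_{jj}=1$.

Split the coordinates into the first $j$ and the rest, writing $G=(G_1,G_2)$ and $\Theta=\operatorname{diag}(\Theta_1,\Theta_2)$. Put $\tilde\Theta=\operatorname{diag}(I,\Theta_2)$ and $\tilde A=\tilde\Theta^{1/2}Q\tilde\Theta^{1/2}$. Since $\tilde\Theta\preceq\Theta$ and $\tilde\Theta\preceq I$,

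$$\tilde\lambda:=\lambda_{\max}(\tilde A)=\lambda_{\max}(Q^{1/2}\tilde\Theta Q^{1/2})\le\min(\lambda_1,\lambda_{\max}(Q)).$$

Let $(\lambda',v)$ be the top eigenpair of $A_{22}$, with $|v|=1$. By interlacing, $\lambda'\ge\lambda_{j+1}$. Put $x=\Theta_2^{1/2}v$ and $b=Q_{12}x$. Apply Cauchy–Schwarz for the nonnegative form $\tilde\lambda I-\tilde A$ to the vectors $(b/|b|,0)$ and $(0,v)$. This gives

$$|b|^2\le(\lambda_{\max}(Q)-\lambda_{\min}(Q))(\lambda_1-\lambda').\tag{13}$$

If $Q=\Psi$, then $b=G_1^\top G_2x$, where $x$ depends only on $G_2$ and $|G_2x|^2=\lambda'$. So $|b|^2=\lambda'\zeta_j$ with $\zeta_j\sim\chi_j^2$, and (13) gives the claim.

If $Q=\Psi^{-1}$, let $\Pi$ be the projection onto $\operatorname{range}(G_1)^\perp$. Block inversion gives

$$Q_{22}=(G_2^\top\Pi G_2)^{-1},\qquad b=-\Psi_{11}^{-1/2}\,\Xi\,Q_{22}x,\qquad\Xi=\Psi_{11}^{-1/2}G_1^\top G_2.$$

The matrix $\Xi$ is standard Gaussian and independent of $(G_1,\Pi G_2)$, which determines $Q_{22}x$. Hence, for some $\zeta_j\sim\chi_j^2$,

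$$|b|^2\ge\zeta_j|Q_{22}x|^2/\beta\ge\zeta_j\lambda'/\beta^2.$$

Insert this in (13), using $\lambda_{\max}(Q)-\lambda_{\min}(Q)=(\beta-\alpha)/(\alpha\beta)$. ∎

**Proof of Theorem 3.** Constants may now depend on $\eta$. Put

$$\delta=\frac{\log^2p}{\sqrt{np}},\qquad L=C\sqrt{\frac{\log p}n}.$$

By Theorem 2(b), $\|D\|,\|N\|\le L$ with probability tending to $1$. Let $D'=D\mathbf 1_{\{\|D\|\le L\}}$. Recall that $T=S^{1/2}(I+D)S^{1/2}$, and let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $S$.

*Lower bound for $\lambda_{\max}$.* If $v$ is a top unit eigenvector of $S$, then $\lambda_{\max}(T)\ge\lambda_1(1+v^\top Dv)$. By independence and Lemma 8, $v^\top Dv=O_P(L/\sqrt p)=O_P(\delta)$.

*Upper bound for $\lambda_{\max}$.* For $K\ge1$, put $z=(1+K\delta)\lambda_1$ and $R=(zS^{-1}-I)^{-1/2}$. Then

$$T\preceq zI\iff RDR\preceq I.$$

Clearly $\|R\|^2=1/(K\delta)$. By (F2), with probability tending to $1$, we have $\alpha/\beta\ge c$ and $\beta-\alpha\le C\sqrt{np}$. On this event, Lemma 9 gives

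$$\|R\|_F^2=\sum_{j=1}^p\frac1{z/\lambda_j-1}\le\frac3\delta+C\sqrt{np}\sum_{j=3}^{p-1}\frac1{\zeta_j}.$$

Since $\mathbb E\zeta_j^{-1}=1/(j-2)$, the right side equals $U\sqrt{np}\log p$, where $U$ does not depend on $K$ and $\mathbb EU\le C$. Lemma 8 and (F7) give, on the same event,

$$\mathbb E\big[\|RD'R\|\,\big|\,S\big]\le\frac{CL}{\sqrt p}\|R\|\|R\|_F\le C\sqrt{U/K}.$$

By Markov's inequality, $\mathbb P(\lambda_{\max}(T)>z)\le C/\sqrt K+o(1)$. This proves the claim for $\lambda_{\max}$.

*The smallest eigenvalue.* We have

$$T^{-1}=\frac{\operatorname{tr}M^{-1}}p\,S^{-1/2}(I+N)S^{-1/2}.$$

Because $\operatorname{tr}D=0$, the scalar factor is $1+O_P(L^2)=1+O_P(\delta)$. Repeat the two bounds above with $(S^{-1},N)$ in place of $(S,D)$.

*Normalization.* By Lemma 8,

$$\operatorname{tr}T=\operatorname{tr}S+\operatorname{tr}(SD)=\big(1+O_P(L/\sqrt p)\big)\operatorname{tr}S.$$

Also $\operatorname{Var}(\operatorname{tr}S)=2\operatorname{tr}(\Sigma^2)/n$. So if $\operatorname{tr}\Sigma\ge\eta p\|\Sigma\|$, then $\operatorname{tr}S/\operatorname{tr}\Sigma=1+O_P((np)^{-1/2})$. Hence $\hat\Sigma=(1+O_P(\delta))T$.

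Finally, for $\Sigma=I$, the extreme eigenvalues of $n\hat\Sigma$ and $nS$ differ by $O_P(\sqrt{n/p}\,\log^2p)$. This is negligible compared with $\sigma_\pm\asymp\sqrt n\,p^{-1/6}$, so (3) follows from (F9). ∎

## 8. Proof of Theorem 4

**(a)** Constants may depend on $\gamma$. Let $v_i^\top$ be the rows of $V$, and put

$$P=VV^\top,\qquad h_i=P_{ii},\qquad s_i=\frac p{nh_i}-1,\qquad\varepsilon=\|M-I\|.$$

Theorem 2 gives $\varepsilon=o_P(1)$. Each $h_i$ has the $\operatorname{Beta}(p/2,k/2)$ law, with mean $p/n$ and variance $O(1/n)$. Together with (F1), this gives $\max|s_i|=o_P(1)$ and $\sum s_i^2=O_P(1)$.

Equation (1) says that $M=V^\top WV$, where

$$w_i=\frac{p}{n\,v_i^\top M^{-1}v_i}=1+s_i+O(\varepsilon).$$

Therefore

$$v_i^\top(M-I)v_i=\sum_jP_{ij}^2(w_j-1)=h_i^2s_i+\sum_{j\ne i}P_{ij}^2s_j+O(\varepsilon).$$

The vector $(P_{ij})_{j\ne i}$ has uniform direction and length at most $1$. Applying (F5) to the $\ell_4$ norm, with a union bound, gives $\max_i\sum_{j\ne i}P_{ij}^4=O_P(1/n)$. By Cauchy–Schwarz,

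$$\varepsilon\ge c\max_i|s_i|-O_P(n^{-1/2}).\tag{14}$$

Next we bound $\max_i h_i$ from below. Write $h_i=|\Pi o_i|^2$, where the $o_i$ are the rows of a Haar orthogonal matrix and $\Pi$ projects onto the first $p$ coordinates. Let $i\le r:=\lfloor\sqrt n\rfloor$.

Given $o_1,\dots,o_{i-1}$, the vector $o_i$ is uniform on the unit sphere of their orthogonal complement. That complement meets the range of $\Pi$ in dimension at least $p-r$. So, conditionally, $h_i$ stochastically dominates

$$\frac{\chi^2_{p-r}}{\chi^2_{p-r}+\chi^2_{k+r}},$$

with independent summands. By the Berry–Esseen theorem, for small $a>0$ and large $n$, this ratio exceeds $p/n+a\sqrt{\log n/n}$ with probability at least $n^{-1/4}$.

Some $h_i$ therefore exceeds that level with probability at least $1-(1-n^{-1/4})^r\to1$. By (14), $\varepsilon\ge c\sqrt{\log n/n}$ with probability tending to $1$.

Finally, since $\lambda_{\min}(M)\le1\le\lambda_{\max}(M)$, every $t>0$ satisfies

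$$\frac{\|tT-S\|}{\lambda_{\min}(S)}\ge\|tM-I\|\ge\frac{\lambda_{\max}(M)-\lambda_{\min}(M)}{\lambda_{\max}(M)+\lambda_{\min}(M)}\ge\frac{\varepsilon}{2+\varepsilon}.$$

By (F2), $\lambda_{\min}(S)\ge c$ with probability tending to $1$. This proves (a).

**(b)** By Corollary 7 and the law of large numbers, with probability tending to $1$ we have $M\propto V^\top WV$ with $\xi_i\le w_i\le e\xi_i$ and $\operatorname{tr}(V^\top WV)\le\sum w_i\le3n$.

Fix $K>0$. Then $\mathbb P(\xi_i\ge K)\ge\mathbb P(\chi_1^2\ge K)^k=n^{-o(1)}$. So, with probability tending to $1$, more than $k$ weights are at least $K$. The corresponding coordinate subspace meets the range of $V$ nontrivially, because that range has codimension $k$. Hence $\lambda_{\max}(M)\ge Kp/(3n)$. As $K$ is arbitrary, $\lambda_{\max}(M)\to\infty$ in probability.

Let $v$ be a top unit eigenvector of $M$. Then

$$\|T\|=\|M^{1/2}SM^{1/2}\|\ge\lambda_{\max}(M)\,v^\top Sv.$$

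By Theorem 2(a), $v^\top Sv\sim\chi_n^2/n$ and $\mathbb E\operatorname{tr}T=p$. Therefore $\|\hat\Sigma\|=p\|T\|/\operatorname{tr}T\to\infty$ in probability. The bound on $\|S\|$ follows from (F2). ∎
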